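\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Ramanujan sums and moments of arithmetical sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the estimates of de la Bret\`eche and Fiorilli for the
first two moments of a sequence in progressions, centred at its major arcs
approximation. The general results come from the orthogonality of Ramanujan sums.
The asymptotic for the variance of $\tau_k(n)$ then requires no theorem of
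Bombieri--Vinogradov type and no information on the zeros of $\zeta$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f(n)$ be a real sequence. To measure how evenly it falls into the classes
modulo $q$, one subtracts an approximation from its sum over each class and takes
the mean square of what is left. With an approximation depending only on the
greatest common divisor of the class and $q$, this problem has a long history
(see \cite{Mo,Ho,HS,Ha}). For the divisor function $\tau_k$, Rodgers and
Soundararajan \cite{RS} proved a smoothed and averaged form, in a restricted
range, of the conjecture suggested by \cite{KRRR}. Parry \cite{P} later treated
sharp cut-offs by the circle method.

For the primes, Vaughan \cite{V} subtracted instead the contribution of the major
arcs. De la Bret\`eche and Fiorilli \cite{BF} extended his results to general
sequences, using an approximation close to that of Browning and Heath-Brown
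\cite{BHB}. It has the shape
\[
F_R(n):=\sum_{r\le R}\frac{w_r(n)c_r(n)}{\phi(r)},\qquad
c_r(n):=\sum_{\substack{b\bmod r\\ (b,r)=1}}e\Big(\frac{bn}r\Big)
=\sum_{d\mid (r,n)}d\,\mu\Big(\frac rd\Big),
\]
where $w_r(t)$ is the density of $f(n)c_r(n)$ near $n=t$. For $x\ge4$ and
$N,R\ge1$, put $\Delta_R:=f-F_R$ and
\[
\M(a):=\sum_{\frac xN<q\le x}\ \sum_{\substack{a<n\le x\\ n\equiv a\bmod q}}\Delta_R(n),
\qquad
\V:=\frac{2N}x\sum_{\frac x{2N}<q\le\frac xN}\ \sum_{a=1}^q
\Big(\sum_{\substack{n\le x\\ n\equiv a\bmod q}}\Delta_R(n)\Big)^2 .
\]
Here and below $n$ is a positive integer. Our purpose is to simplify the proofs
of the results of \cite{BF} on these two moments. We begin with $f=\tau_k$,
$k\ge2$, for which
\begin{equation}\label{wtau}
w_r(t)=\Res_{z=0}\ t^z\sum_{n\ge1}\frac{\tau_k(n)c_r(n)}{n^{1+z}},
\end{equation}
the series being continued meromorphically. Implied constants may depend on
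$k,\eta,\eta'$ and on $\eps>0$, which is small and may vary from line to line.

\begin{theorem}[First moment of $\tau_k$]\label{T1}
Let $0<\eta'<\min(\eta,\frac16)$. If $a\neq0$, $-x/N<a\le x$ and
$N+1\le\min(x^{1/2-\eta/k},R)$, then
\[
\M(a)\ll NR(\log R\log x)^{k-1}+x^{1-\eta'/k}.
\]
\end{theorem}

\begin{theorem}[Variance of $\tau_k$]\label{T2}
Let $0<\eta<\frac12$ and $N\le R\le x^{\eta/k}$, and put $v:=\log R/\log x$. Then
\begin{multline*}
\V=C_kx\frac{(\log x)^{k^2-1}}{(k^2-1)!}
\Big(1-v^{(k-1)^2}P_k(v)+\frac1{\log x}Q_k\Big(\frac1{\log x}\Big)\Big)\\
+O\big(x(\log x)^{2k-2}(\log 2R)^{k^2-2k}\big).
\end{multline*}
The polynomials $P_k$ and $Q_k$ are those of \cite{BF}, recalled in
Section~\ref{S6}, and
\[
C_k:=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{\nu\ge0}\frac{\tau_k(p^\nu)^2}{p^\nu}.
\]
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.1 and 1.2]{BF}, with explicit values of
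$\eta$ and $\eta'$. We write $\log 2R$ for $\log R$ so that the error term is
also correct near $R=1$.
\end{remark}

We turn to general sequences. Fix parameters $2\le Q\le x$ and $E>0$, and put
$A:=E/(\log Q)^2$. (In \cite{BF}, $Q=Q(x)$ and $E=U_0(x)/L(x)$.) The letter $I$
always denotes a subinterval of $[1,x]$.

\begin{hypothesis}[Multiples]\label{H1}
There are real arithmetical functions $h_j$ and monotonic $C^1$ functions $u_j$
on $[1,\infty)$, $0\le j<J$, such that for all $d\le x$ and all $I$,
\[
\sum_{n\in I,\ d\mid n}f(n)=\sum_{j<J}\frac{h_j(d)}d\int_Iu_j+O(A).
\]
\end{hypothesis}

\begin{hypothesis}[Progressions]\label{H2}
For all $a\ne0$ we have $\sum_{\ell\le Q}B(\ell,a)\ll\tau(|a|)E$, where
\[
B(\ell,a):=\max_I\Big|\sum_{\substack{n\in I\\ n\equiv a\bmod\ell}}f(n)
-\frac1{\phi(\ell/(\ell,a))}\sum_{\substack{n\in I\\ (n,\ell)=(a,\ell)}}f(n)\Big|.
\]
\end{hypothesis}

The first hypothesis is that of \cite{BF}, with the uniformity in $I$ that is
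used there for partial summation. The second is weaker than its counterpart,
which has a maximum over $a$ inside the sum. We set
\[
g_j:=\mu*h_j,\qquad w_r(t):=\sum_{j<J}g_j(r)u_j(t),\qquad
w_r^*:=\sum_{j<J}|g_j(r)|\big(1+|u_j(x)|\big),
\]
\[
W=W(R):=\sum_{r\le R}\frac{w_r^*\sigma(r)}{\phi(r)},\qquad
S(R):=\sum_{r\le R}\frac1{\phi(r)}\int_1^xw_r^2,\qquad
\|f\|^2:=\sum_{n\le x}f(n)^2,
\]
where $\sigma(r)$ is the sum of the divisors of $r$. Implied constants may now
depend on $J$, on the $u_j(1)$, and on the constants in the hypotheses.

\begin{theorem}\label{T3}
Under Hypotheses \ref{H1} and \ref{H2}, if $a\ne0$, $-x/N<a\le x$ and
$N+1\le\min(Q,R)$, then
\[
\M(a)\ll NW+\tau(|a|)E .
\]
This also holds with $q$ running over $q\le N$. For $a>0$ it is enough that
$N\le\min(Q,R)$.
\end{theorem}

\begin{remark}
Since $\sigma(r)/r\le\min(1+\log r,\,r/\phi(r))$, we have
$W\ll\min(u_1^*\log2R,\,u_2^*)$ in the notation of \cite{BF}. So
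Theorem~\ref{T3} contains \cite[Theorem 1.6]{BF}.
\end{remark}

\begin{theorem}\label{T4}
Under Hypotheses \ref{H1} and \ref{H2}, we have
\begin{equation}\label{norm}
\|\Delta_R\|^2=\|f\|^2-S(R)+O\big(W(A+W)\big).
\end{equation}
If $N\le\min(Q/2,R)$, then
\begin{equation}\label{var}
\V=\|\Delta_R\|^2+O\Big(\frac Nx\|\Delta_R\|^2
+\frac{N(\log x)^{3/2}}{x^{1/2}}(E+NW)\|\Delta_R\|+\Theta\Big),
\end{equation}
where $\Theta:=0$ if $R\ge2N$, and $\Theta:=S(2N)-S(R)+W(2N)(A+W)$ otherwise.
\end{theorem}

\begin{remark}\label{rem}\
\begin{enumerate}
\item For $2N\le\min(Q,R)$ and $NW\ll E$ this gives \cite[Theorem 1.8]{BF}, for
the sum over all $n\le x$ that is treated in its proof. (The integrals there
start at $0$, which changes $S(R)$ by $O(W^2)$.) That theorem is stated for
$N\le\min(Q,R)$, but its proof applies the first moment bound with $2N$ in place
of $N$. The term $\Theta$ cannot be dropped: for $f(n)=1+(-1)^n$ and $N=R=3/2$,
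one has $\Delta_R(n)=(-1)^n$ and $\V\sim\frac76\|\Delta_R\|^2$. For $\tau_k$ we
show that $\Theta$ is admissible, so Theorem~\ref{T2} holds in the whole range
$R\ge N$.

\item We keep the plan of \cite{BF}, which is to switch divisors as in Hooley
\cite{Ho} and then evaluate the diagonal. Four steps are done differently.
Lemma~\ref{orth} replaces the divisor sum identities of
\cite[Sections 3 and 4]{BF}. For Theorem~\ref{T2}, a count of integers in an
interval replaces the Bombieri--Vinogradov theorem for $\tau_k$. The
coefficients $g_j(r)$ are kept together in a generating function that is
multiplicative in $r$. This removes the derivative estimates of
\cite[Lemma 5.4]{BF}, as well as the approximation and rearrangement of the
singular series. Finally, $C_k$ comes from Parseval's identity instead of the
computation in \cite[Lemma 6.3]{BF}.

\item Several ingredients have been used before. For the primes, the sum of $F_R$
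over a progression was evaluated by Vaughan \cite{V}; see also
\cite[Lemma 2.2]{F}. The Euler product $G_r$ of Section~\ref{S5} occurs in
\cite{HS}. Parry \cite{P} expands the main term in a progression in Ramanujan
sums, uses a form of Lemma~\ref{conv}, and expresses his error term through
derivatives of $\zeta$. The cancellation in Lemma~\ref{nozero} is an unshifted
analogue of the factorizations in \cite{CK}. Parseval's identity is a standard
tool for Ramanujan expansions. The large sieve argument, needed only for
Theorem~\ref{T1}, is the usual one (compare \cite{Mot,BFI}).
\end{enumerate}
\end{remark}

\section{The major arcs approximation}

The following lemma is all that we need to know about $F_R$.

\begin{lemma}\label{orth}
Assume Hypotheses \ref{H1} and \ref{H2}. For $r\le\max(x,R)$ we have
\begin{align}
\sum_{n\in I}f(n)c_r(n)&=\int_Iw_r+O\big(\sigma(r)(A+W)\big),\label{fc}\\
\sum_{n\in I}F_R(n)c_r(n)&=\one_{r\le R}\int_Iw_r+O\big(\sigma(r)W\big).\label{Fc}
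\end{align}
For $\ell\le Q$ and $a\ne0$ we have
\begin{equation}\label{AP}
\sum_{\substack{n\in I\\ n\equiv a\bmod\ell}}\Delta_R(n)
=\frac1\ell\sum_{\substack{r\mid\ell\\ r>R}}\frac{c_r(a)}{\phi(r)}\int_Iw_r
+O\big(W+B'(\ell,a)\big),
\end{equation}
where $B'(\ell,a)$ does not depend on $I$ and
$\sum_{\ell\le Q}B'(\ell,a)\ll\tau(|a|)E$.
\end{lemma}

\begin{proof}
The functions $n\mapsto\one_{d\mid n}$ are linearly independent. Let $\Lambda$ be
the linear form on their span that sends $\one_{d\mid n}$ to the main term in
Hypothesis~\ref{H1}. As $c_r(n)=\sum_{d\mid r}d\mu(r/d)\one_{d\mid n}$, we have
$\Lambda(c_r)=\int_Iw_r$, and \eqref{fc} follows. (If $x<d\le R$, the hypothesis
holds trivially with error $O(\sum_{m\mid d}w_m^*)=O(W)$.)

A residue class meets $I$ in its expected number of points, up to $O(1)$. The
divisor formula for $c_r$ therefore gives
\[
\sum_{n\in I}c_r(n)c_{r'}(n)=\one_{r=r'}\phi(r)|I|+O\big(\sigma(r)\sigma(r')\big),
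\quad
\sum_{\substack{n\in I\\ n\equiv a\bmod\ell}}c_{r'}(n)
=\one_{r'\mid\ell}\frac{c_{r'}(a)}\ell|I|+O\big(\sigma(r')\big).
\]
The coefficients of $|I|$ are the means over a period, which are read off from
the exponential formula for $c_r$. On $[1,x]$, the size and total variation of
$w_{r'}$ are $O(w_{r'}^*)$. We insert the weight $w_{r'}(n)/\phi(r')$ by partial
summation and sum over $r'\le R$. This gives \eqref{Fc}, and
\begin{equation}\label{FAP}
\sum_{\substack{n\in I\\ n\equiv a\bmod\ell}}F_R(n)
=\frac1\ell\sum_{\substack{r\mid\ell\\ r\le R}}\frac{c_r(a)}{\phi(r)}\int_Iw_r+O(W).
\end{equation}

Now put $d=(\ell,a)$ and $q=\ell/d$. The function
$\psi(n):=\one_{(n,\ell)=d}/\phi(q)$ is the average of
$\one_{n\equiv ua\bmod\ell}$ over the units $u$ modulo $\ell$. By M\"obius
inversion and by Fourier expansion respectively,
\[
\psi(n)=\frac1{\phi(q)}\sum_{m\mid q}\mu(m)\one_{dm\mid n}
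=\frac1\ell\sum_{r\mid\ell}\frac{c_r(a)c_r(n)}{\phi(r)}.
\]
The first expression shows that
$\sum_{n\in I}f(n)\psi(n)=\Lambda(\psi)+O(A\tau(q)/\phi(q))$, and the second
evaluates $\Lambda(\psi)$. Subtracting \eqref{FAP}, we obtain \eqref{AP} with
$B'(\ell,a):=B(\ell,a)+A\tau(q)/\phi(q)$. The bound for its sum holds because
$d\mid a$ and $\sum_{q\le Q}\tau(q)/\phi(q)\ll(\log Q)^2$.
\end{proof}

\section{The first moment}

\begin{proof}[Proof of Theorem \ref{T3}]
Writing $n=a+q\ell$, we have
\[
\M(a)=\sum_{\ell\ge1}\ \sum_{\substack{n\in I_\ell\\ n\equiv a\bmod\ell}}\Delta_R(n),
\qquad I_\ell:=(a+\ell x/N,\,a+\ell x]\cap[1,x].
\]
The interval $I_\ell$ is empty unless $\ell<N(1-a/x)$, and then
$\ell\le\min(Q,R)$. So \eqref{AP} has no main term, and its errors add up to the
stated bound. For the moduli $q\le N$, apply \eqref{AP} directly with $\ell=q$.
\end{proof}

\section{The variance}

\begin{proof}[Proof of Theorem \ref{T4}]
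Since $f^2-\Delta_R^2=(2f-F_R)F_R$, we have
\[
\|f\|^2-\|\Delta_R\|^2=\sum_{r\le R}\frac1{\phi(r)}
\sum_{n\le x}\big(2f(n)-F_R(n)\big)c_r(n)w_r(n).
\]
By \eqref{fc}, \eqref{Fc} and partial summation, the inner sum is
$\int_1^xw_r^2+O(w_r^*\sigma(r)(A+W))$. This proves \eqref{norm}.

Next we open the square in $\V$ and write the off-diagonal pairs as $n$ and
$m=n+q\ell$. With $I_{n,\ell}:=(n+\ell x/2N,\,n+\ell x/N]\cap[1,x]$, this gives
\[
\V=\Big(1+O\Big(\frac Nx\Big)\Big)\|\Delta_R\|^2
+\frac{4N}x\sum_{n\le x}\Delta_R(n)\sum_{\ell<2N}\
\sum_{\substack{m\in I_{n,\ell}\\ m\equiv n\bmod\ell}}\Delta_R(m).
\]
Apply \eqref{AP} to the sum over $m$. Its errors contribute
$\ll(N/x)\sum_n|\Delta_R(n)|(NW+\tau(n)E)$, which is admissible by
Cauchy--Schwarz and $\sum_{n\le x}\tau(n)^2\ll x(\log x)^3$. As $\ell<2R$, the
only possible divisor $r>R$ of $\ell$ is $\ell$ itself. Hence the main terms
contribute
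\[
\frac{4N}x\sum_{R<\ell<2N}\frac1{\ell\phi(\ell)}\int_1^xw_\ell(t)
\sum_{n:\ t\in I_{n,\ell}}\Delta_R(n)c_\ell(n)\,dt,
\]
which vanishes if $R\ge2N$. Otherwise, the innermost sum runs over an interval,
so it is $\ll\int_1^x|w_\ell|+\sigma(\ell)(A+W)$ by \eqref{fc} and \eqref{Fc}.
Using $\ell>N$ and $(\int_1^x|w_\ell|)^2\le x\int_1^xw_\ell^2$, we find that the
whole expression is $O(\Theta)$.
\end{proof}

\section{The divisor function}\label{S5}

From now on $f=\tau_k$. Let $[z^j]$ denote the extraction of a Taylor coefficient
at $0$. We take $J=k$ and
\[
u_j(t):=\frac{(\log t)^{k-1-j}}{(k-1-j)!},\qquad
h_j(d):=[z^j]\ z^kd\sum_{n:\ d\mid n}\frac{\tau_k(n)}{n^{1+z}}.
\]
These are the functions $u_{j,k}$ and $h_{j,k}$ of \cite[Section 5]{BF}.
Comparing Euler products, we have
\[
\sum_{n\ge1}\frac{\tau_k(n)c_r(n)}{n^{1+z}}=\zeta(1+z)^kG_r(z),
\]
where $G_r(z)$ is multiplicative in $r$, with
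\begin{equation}\label{G}
G_{p^\nu}(z)=\Big(1-\frac1{p^{1+z}}\Big)^k
\sum_{m\ge0}\frac{\tau_k(p^m)c_{p^\nu}(p^m)}{p^{m(1+z)}}\qquad(\nu\ge0).
\end{equation}
Thus
\begin{equation}\label{g}
g_j(r)=[z^j]\ \big(z\zeta(1+z)\big)^kG_r(z),
\end{equation}
and $w_r$ is indeed given by \eqref{wtau}.

For $\nu\ge1$, the sum $c_{p^\nu}(p^m)$ equals $0$, $-p^{\nu-1}$ or $\phi(p^\nu)$
according as $m<\nu-1$, $m=\nu-1$ or $m\ge\nu$. Since
$\tau_k(mn)\le\tau_k(m)\tau_k(n)$, it follows that for $|z|\le\frac14$,
\begin{equation}\label{Gbd}
G_{p^\nu}(z)\ll\tau_k(p^\nu)p^{\nu|z|},\qquad G_p(z)=kp^{-z}-1+O(p^{2|z|-1}).
\end{equation}
Cauchy's inequality on the circle $|z|=\eps$ then gives
\begin{equation}\label{crude}
g_j(r)\ll r^\eps,\qquad w_r^*\ll(xr)^\eps,\qquad W(R)\ll R(xR)^\eps .
\end{equation}

\begin{proposition}\label{easy}
For $2\le Q\le x$, Hypotheses \ref{H1} and \ref{H2} hold with
$E=Qx^{1-1/k+\eps}$. In fact the error in Hypothesis \ref{H1} is
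$O(x^{1-1/k+\eps})$.
\end{proposition}

We use the elementary estimate \cite[Section 12.1]{T}
\begin{equation}\label{Piltz}
\sum_{n\le y}\tau_k(n)=\Res_{z=0}\ \zeta(1+z)^k\frac{y^{1+z}}{1+z}
+O(y^{1-1/k+\eps})\qquad(y>0),
\end{equation}
which is trivial for $y<1$, together with the following remark.

\begin{lemma}\label{conv}
For $d,q\ge1$ we have $\tau_k(dn)\one_{(n,q)=1}=(\beta*\tau_k)(n)$, where $\beta$
has finite support and $\sum_m|\beta(m)|\ll(dq)^\eps$.
\end{lemma}

\begin{proof}
The Dirichlet series of $\beta$ is a product over $p\mid dq$. With $X=p^{-s}$ and
$p^\nu\,\|\,d$, the factor at $p$ is $(1-X)^k\tau_k(p^\nu)$ if $p\mid q$, and
$(1-X)^k\sum_{j\ge0}\tau_k(p^{\nu+j})X^j$ otherwise. Since $\tau_k(p^{\nu+j})$ is
a polynomial of degree $k-1$ in $j$, each factor is a polynomial in $X$ of degree
at most $k$, with coefficients $O(\tau_k(p^\nu))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{easy}]
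Lemma~\ref{conv} with $q=1$, and \eqref{Piltz} at the points $y/dm$, give
\[
\sum_{n\le y,\ d\mid n}\tau_k(n)=\Res_{z=0}\ \frac{y^{1+z}}{1+z}
\sum_{n:\ d\mid n}\frac{\tau_k(n)}{n^{1+z}}+O(y^{1-1/k+\eps})
\]
uniformly in $d$. The derivative of the main term in $y$ is
$\sum_jh_j(d)u_j(y)/d$, so Hypothesis~\ref{H1} follows.

For Hypothesis~\ref{H2}, we count the tuples with $n_1\cdots n_k\in I$ according
to the first index $i$ at which $n_i$ is largest. The other variables have
product $m\le x^{1-1/k}$, so there are $O(x^{1-1/k+\eps})$ choices for them. Once
they are fixed, $n_i$ runs over an interval. Let $u$ be a unit modulo $\ell$. The
congruences $mn_i\equiv a$ and $mn_i\equiv ua\pmod\ell$ are either both
insoluble, or each defines one class modulo $\ell/(\ell,m)$. So their numbers of
solutions differ by at most $1$. Averaging over $u$ gives
$B(\ell,a)\ll x^{1-1/k+\eps}$.
\end{proof}

The rest of this section concerns only Theorem~\ref{T1}, which needs larger
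moduli.

\begin{proposition}\label{BV}
For $2\le Q\le x^{1/2}$, Hypotheses \ref{H1} and \ref{H2} hold with
$E=x^\eps(x^{1-1/(6k)}+Qx^{1/2})$.
\end{proposition}

\begin{proof}
Only Hypothesis~\ref{H2} remains to be checked. Put
$\Psi(\chi):=\max_{y\le x}|\sum_{n\le y}\tau_k(n)\chi(n)|$, and let $\chi^*$ be
the primitive character inducing $\chi$. With $d=(\ell,a)$ and $q=\ell/d$,
orthogonality of characters and Lemma~\ref{conv} give
\[
B(\ell,a)\le\frac1{\phi(q)}\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}
\max_I\Big|\sum_{dn\in I}\tau_k(dn)\chi(n)\Big|
\ll\frac{x^\eps}{\phi(q)}\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}\Psi(\chi^*).
\]
We sum over $d\mid a$ and $q\le Q$, and collect the characters by conductor at
the cost of a factor $\log Q$. It then suffices to bound
$\sum_{1<q\le Q}\phi(q)^{-1}\sum^*_{\chi}\Psi(\chi)$, where $*$ restricts to
primitive characters modulo $q$.

Split this sum into $O(x^\eps)$ pieces in which $Y<q\le2Y$ and
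$n=n_1\cdots n_k$ with $M_i\le n_i<2M_i$. Let $M$ be the largest $M_i$ and $L$
the product of the others, so that $ML\le x$ and $L\le x^{1-1/k}$. By the
P\'olya--Vinogradov inequality, a nonprincipal character modulo $q$ has sum
$O(q^{1/2}\log q)$ over any interval. So each piece is $\ll x^\eps Y^{3/2}L$,
which suffices if $L\le x^{1/6}$ or $Y\le x^{1/(3k)}$.

Otherwise we use the large sieve in the form \cite[Chapter 28]{D}
\begin{multline*}
\sum_{q\le Y}\frac q{\phi(q)}\sideset{}{^*}\sum_{\chi\bmod q}\max_y
\Big|\sum_{\substack{m\le M,\ n\le L\\ mn\le y}}a_mb_n\chi(mn)\Big|\\
\ll\Big((M+Y^2)(L+Y^2)\sum_m|a_m|^2\sum_n|b_n|^2\Big)^{1/2}\log2ML .
\end{multline*}
Applied with $2Y$, $2M$ and $2^kL$, it bounds the piece by
$x^\eps(x/Y+x/L^{1/2}+(xL)^{1/2}+Qx^{1/2})$, which again suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $R>x^3$ the result is trivial. Indeed $|c_r(n)|\le\sigma(n)$ and \eqref{crude}
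give $\Delta_R(n)\ll xR^\eps$ for $n\le x$, and $\M(a)$ has $O(x^{1+\eps})$ terms.

Let $R\le x^3$. Cauchy's formula for \eqref{g} on the circle $|z|=1/(10\log x)$
bounds $w_r^*$ by $O((\log x)^{k-1})$ times the mean of $|G_r(z)|$. On this
circle, \eqref{Gbd} and Mertens' estimates give
\[
\sum_{r\le R}\frac{|G_r(z)|\sigma(r)}{r\phi(r)}
\le\prod_{p\le R}\Big(1+\frac{k-1}p+O\Big(\frac{\log p}{p\log x}+p^{-3/2}\Big)\Big)
\ll(\log R)^{k-1}.
\]
Hence $W\ll R(\log R\log x)^{k-1}$. Now apply Theorem~\ref{T3} and
Proposition~\ref{BV} with $Q=x^{1/2-\eta/k}$, noting that $\tau(|a|)\ll x^\eps$.
\end{proof}

\section{The variance of the divisor function}\label{S6}

We first recall the two polynomials. The series $\sum_n\tau_k(n)^2n^{-s}$ is
$\zeta(s)^{k^2}$ times a Dirichlet series that converges absolutely for
$\Re s>\frac12$ and equals $C_k$ at $s=1$. So \eqref{Piltz}, with $k^2$ in place
of $k$, gives
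\begin{equation}\label{diag}
\|\tau_k\|^2=C_kx\frac{(\log x)^{k^2-1}}{(k^2-1)!}
\Big(1+\frac1{\log x}Q_k\Big(\frac1{\log x}\Big)\Big)+O(x^{1-1/k^2+\eps}),
\end{equation}
which defines $Q_k$, of degree at most $k^2-2$. Put $\kappa:=(k-1)^2$ and
\[
K(s,z_1,z_2):=\frac{(s+z_1)^k(s+z_2)^k}{s(s+z_1+z_2)^{k^2}},\qquad
c_{i,j}:=\Res_{s=0}\ \frac{e^s}s\,[z_1^iz_2^j]K .
\]
Then
\[
P_k(v):=\sum_{0\le i,j<k}\frac{(k^2-1)!\,c_{i,j}\,v^{i+j}}{(k-1-i)!\,(k-1-j)!}.
\]
To evaluate $S(R)$ we need the following estimate.

\begin{proposition}\label{sing}
For $0\le i,j<k$ and $R\ge1$,
\[
\sum_{r\le R}\frac{g_i(r)g_j(r)}{\phi(r)}
=C_kc_{i,j}(\log R)^{\kappa+i+j}+O\big((\log2R)^{\kappa+i+j-1}\big).
\]
\end{proposition}

By \eqref{g}, for $\Re s\ge1$ the series
$D_{i,j}(s):=\sum_rg_i(r)g_j(r)\phi(r)^{-1}r^{-s}$ equals $[z_1^iz_2^j]D$, where
\[
D(s,z_1,z_2):=\big(z_1\zeta(1+z_1)\,z_2\zeta(1+z_2)\big)^k
\sum_{r\ge1}\frac{G_r(z_1)G_r(z_2)}{\phi(r)r^s}.
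\]
We compare $D$ with
\[
Z(s,z_1,z_2):=\frac{\zeta(1+s)\,\zeta(1+s+z_1+z_2)^{k^2}}
{\zeta(1+s+z_1)^k\,\zeta(1+s+z_2)^k}.
\]

\begin{lemma}\label{euler}
We have $D=HZ$, where $H$ is holomorphic and bounded for $\Re s\ge-\frac1{10}$
and $|z_1|,|z_2|\le\frac1{20}$. Moreover $H(0,0,0)=C_k$.
\end{lemma}

\begin{proof}
In this region, the Euler factors at $p$ of $Z$ and, by \eqref{Gbd}, of the sum
over $r$ are both
\[
1+(kp^{-z_1}-1)(kp^{-z_2}-1)p^{-1-s}+O(p^{-8/5}).
\]
The factor of $Z$ is also bounded away from $0$. So their quotient is
$1+O(p^{-8/5})$, which gives the first claim and
\[
H(0,0,0)=\prod_p\Big(1-\frac1p\Big)^\kappa
\sum_{\nu\ge0}\frac{G_{p^\nu}(0)^2}{\phi(p^\nu)}.
\]
Consider the function on the $p$-adic integers that equals $\tau_k(p^m)$ on
$p^m\mathbb Z_p^\times$, a set of measure $(1-1/p)p^{-m}$. It is invariant under
units. Its Fourier coefficients at the $\phi(p^\nu)$ characters of order $p^\nu$
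are therefore equal, and by \eqref{G} their sum is $(1-1/p)^{1-k}G_{p^\nu}(0)$.
Parseval's identity reads
\[
\Big(1-\frac1p\Big)^{2-2k}\sum_{\nu\ge0}\frac{G_{p^\nu}(0)^2}{\phi(p^\nu)}
=\Big(1-\frac1p\Big)\sum_{m\ge0}\frac{\tau_k(p^m)^2}{p^m}.
\]
Since $\kappa+2k-1=k^2$, we get $H(0,0,0)=C_k$.
\end{proof}

The denominator of $Z$ disappears from the coefficients that we need.

\begin{lemma}\label{nozero}
For $0\le i,j<k$, the coefficient $[z_1^iz_2^j]Z$ is a polynomial of degree at
most $\kappa$ in the functions $\zeta^{(m)}(1+s)$, $m\ge0$.
\end{lemma}

\begin{proof}
Divide each zeta factor by $\zeta(1+s)$ and expand. The coefficient is then
$\zeta(1+s)^\kappa$ times a polynomial of degree at most $i+j$ in the ratios
$(\zeta^{(m)}/\zeta)(1+s)$. If $k\ge3$ we are done, as $i+j\le2k-2\le\kappa$. If
$k=2$, taking logarithms shows that $Z\equiv\zeta(1+s+2z_1+2z_2)$ modulo
$(z_1^2,z_2^2)$.
\end{proof}

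\begin{proof}[Proof of Proposition \ref{sing}]
By the two lemmas, $D_{i,j}$ continues to $\Re s\ge-\frac1{10}$ with no pole
other than $s=0$. The standard bound
$\zeta^{(m)}(1+s)\ll(1+|s|)^{\max(0,-\Re s)+\eps}$, valid there for
$|s|\ge\frac1{10}$, gives
\[
D_{i,j}(s)\ll(1+|s|)^{\kappa\max(0,-\Re s)+\eps}.
\]
The coefficients of $D_{i,j}$ are $O(r^{-1+\eps})$ by \eqref{crude}. For
$1\le T\le R$, the truncated Perron formula \cite[Corollary 5.3]{MV} thus shows
that our sum equals
\[
\frac1{2\pi i}\int_{2\eps-iT}^{2\eps+iT}D_{i,j}(s)R^s\frac{ds}s
+O\Big(\frac{R^{2\eps}}T\Big).
\]
Moving to $\Re s=-\frac1{10}$ costs $O(R^\eps(T^{-1}+T^{\kappa/10}R^{-1/10}))$.
With $T=R^{1/(\kappa+10)}$ we obtain
\begin{equation}\label{power}
\sum_{r\le R}\frac{g_i(r)g_j(r)}{\phi(r)}
=\Res_{s=0}\ D_{i,j}(s)\frac{R^s}s+O\big(R^{-1/(\kappa+11)}\big).
\end{equation}

Near the origin, $D/K$ is holomorphic with value $C_k$. As $K$ is homogeneous of
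degree $-\kappa$, we have $[z_1^iz_2^j]K=K_{i,j}s^{-\kappa-i-j}$ for a constant
$K_{i,j}$, and so $c_{i,j}=K_{i,j}/(\kappa+i+j)!$. It follows that
$D_{i,j}(s)=(C_kK_{i,j}+O(|s|))s^{-\kappa-i-j}$. The residue in \eqref{power} is
therefore $C_kc_{i,j}(\log R)^{\kappa+i+j}$ plus a polynomial in $\log R$ of
smaller degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Theorem~\ref{T4} with $Q=2N$ and $E=2Nx^{1-1/k+\eps}$, as
Proposition~\ref{easy} allows. By \eqref{crude} we have $W(2R)\ll Rx^\eps$, and
then \eqref{norm} gives $\|\Delta_R\|^2\ll x^{1+\eps}$. Apart from $S(2N)-S(R)$,
every error in \eqref{norm} and \eqref{var} is thus $\ll R^2x^{1-1/k+\eps}$, which
is $O(x)$ because $\eta<\frac12$. Since $S$ is nondecreasing,
\begin{equation}\label{last}
\V=\|\tau_k\|^2-S(R)+O\big(S(2R)-S(R)+x\big).
\end{equation}
Now
\[
\int_1^xu_iu_j=\frac{x(\log x)^{2k-2-i-j}}{(k-1-i)!\,(k-1-j)!}
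\Big(1+O\Big(\frac1{\log x}\Big)\Big).
\]
Together with Proposition~\ref{sing} and $\kappa+2k-2=k^2-1$, this gives
\[
S(R)=C_kx\frac{(\log x)^{k^2-1}}{(k^2-1)!}v^\kappa P_k(v)
+O\big(x(\log x)^{2k-2}(\log2R)^{\kappa-1}\big).
\]
The same formula holds for $S(2R)$, since replacing $\log R$ by $\log2R$ changes
the main term by no more than the error. We substitute these two estimates and
\eqref{diag} in \eqref{last}. As $\kappa-1=k^2-2k$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFI} E. Bombieri, J. B. Friedlander and H. Iwaniec, \emph{Primes in
arithmetic progressions to large moduli}, Acta Math. 156 (1986), 203--251.
\bibitem{BF} R. de la Bret\`eche and D. Fiorilli, \emph{Major arcs and moments of
arithmetical sequences}, arXiv:1611.08312. (Numbering follows the version of
November 2016.)
\bibitem{BHB} T. D. Browning and D. R. Heath-Brown, \emph{Quadratic polynomials
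represented by norm forms}, Geom. Funct. Anal. 22 (2012), 1124--1190.
\bibitem{CK} B. Conrey and J. P. Keating, \emph{Moments of zeta and correlations
of divisor-sums: III}, arXiv:1506.06844.
\bibitem{D} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer,
2000.
\bibitem{F} D. Fiorilli, \emph{On Vaughan's approximation: the first moment},
J. Lond. Math. Soc. (2) 95 (2017), 305--322.
\bibitem{Ha} A. J. Harper, \emph{Simple Barban--Davenport--Halberstam type
asymptotics for general sequences}, arXiv:2412.19644.
\bibitem{HS} A. J. Harper and K. Soundararajan, \emph{Lower bounds for the
variance of sequences in arithmetic progressions: primes and divisor functions},
arXiv:1602.01984.
\bibitem{Ho} C. Hooley, \emph{On the Barban--Davenport--Halberstam theorem I},
J. Reine Angew. Math. 274/275 (1975), 206--223.
\bibitem{KRRR} J. P. Keating, B. Rodgers, E. Roditty-Gershon and Z. Rudnick,
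\emph{Sums of divisor functions in $\mathbb F_q[t]$ and matrix integrals},
Math. Z. 288 (2018), 167--198.
\bibitem{Mo} H. L. Montgomery, \emph{Primes in arithmetic progressions}, Michigan
Math. J. 17 (1970), 33--39.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number
theory I. Classical theory}, Cambridge University Press, 2007.
\bibitem{Mot} Y. Motohashi, \emph{An induction principle for the generalization
of Bombieri's prime number theorem}, Proc. Japan Acad. 52 (1976), 273--275.
\bibitem{P} T. Parry, \emph{A Montgomery--Hooley theorem for the $k$-fold divisor
function}, arXiv:2302.11045.
\bibitem{RS} B. Rodgers and K. Soundararajan, \emph{The variance of divisor sums
in arithmetic progressions}, arXiv:1610.06900.
\bibitem{T} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function},
2nd ed., Oxford University Press, 1986.
\bibitem{V} R. C. Vaughan, \emph{Moments for primes in arithmetic progressions,
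I}, Duke Math. J. 120 (2003), 371--383.
\end{thebibliography}
\end{document}
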